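\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newcommand{\zi}{Z_{\infty}}
\newcommand{\mmp}{\mathbb{P}}
\newcommand{\me}{\mathbb{E}}
\newcommand{\mr}{\mathbb{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\hb}{\widehat{b}}
\newcommand{\whW}{\widehat{W}}
\newcommand{\eps}{\varepsilon}
\def\gl{\buildrel \rm def\over =}
\def\1{{\bf 1}}

\begin{document}

\title{\Large\bf Two-Sided Tail Bounds and Optimal Moment Criteria for Perpetuities, with an Application to the Branching Random Walk}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
\noindent{\footnotesize\textbf{SUMMARY.} Alsmeyer and Iksanov characterized the finiteness of $\me b(\log^+|\zi|)$ for a perpetuity $\zi$ and a regularly varying function $b$ of positive index. We prove two-sided bounds for the tail of $\zi$ itself, with no moment or regularity assumptions. They give a criterion for $\me f(|\zi|)<\infty$ for every nondecreasing $f$, provided that the discount factor can exceed one in modulus, and an explicit criterion for every submultiplicative $b$. For each of our criteria, and for that of Alsmeyer and Iksanov, we determine the largest class of functions for which it is universally valid. We also find the exact asymptotics of the tail whenever it varies slowly. Corresponding results are obtained for the limit of the intrinsic martingale of a branching random walk, assuming only uniform integrability.}
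\end{quote}

\section{Introduction and results}

This article aims to replace the log-type moment theorem for perpetuities of Alsmeyer and Iksanov \cite{AI} by an estimate of the whole distribution tail, valid under the same minimal conditions. The estimate is Theorem \ref{tail}. The resulting moment criteria are collected in Theorem \ref{mom} and shown to be best possible in Theorem \ref{opt}, while Theorem \ref{exact} gives exact asymptotics. Subsection 1.2 contains the counterparts for the branching random walk.

We write $g\asymp h$ if $C^{-1}h\le g\le Ch$ for some finite $C$. Constants may depend on the underlying distributions and functions, and may change from line to line.

\subsection{Perpetuities}

Let $(M_n,Q_n)$, $n\ge1$, be independent copies of a random vector $(M,Q)$ in $\mr^2$. Put $\Pi_0\gl1$, $\Pi_n\gl M_1\cdots M_n$ and
$$ Z_n\gl\sum_{k=1}^n\Pi_{k-1}Q_k,\qquad Z_n^*\gl\sum_{k=1}^n|\Pi_{k-1}Q_k|, $$
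with limits $\zi$ and $\zi^*$. For $t>0$, let
$$ A(t)\gl\me\min(\log^-|M|,t),\qquad J(t)\gl t/A(t), $$
and let $J(0)\gl1/\mmp\{|M|<1\}$. We call $(M,Q)$ \emph{admissible} if
\begin{gather}
\mmp\{M=0\}=0,\qquad\mmp\{Q=0\}<1,\label{nonzero}\\
\Pi_n\to0\ \text{a.s.},\qquad\me J(\log^+|Q|)<\infty,\label{conv}\\
\mmp\{Q+Mc=c\}<1\quad\text{for all }c\in\mr.\label{degen}
\end{gather}
Goldie and Maller \cite[Theorem 2.1]{GM} proved that, under (\ref{nonzero}), condition (\ref{conv}) is equivalent to $\zi^*<\infty$ a.s., and that $|Z_n|\to\infty$ in probability if (\ref{conv}) fails and (\ref{degen}) holds. Given (\ref{nonzero}), admissibility therefore just means that the perpetuity $\zi$ exists and is not constant.

Theorem 1.2 of \cite{AI} states that, for admissible $(M,Q)$ and $b$ regularly varying of positive index,
\begin{equation}\label{Z}
\me b(\log^+|\zi|)<\infty
\end{equation}
holds if, and only if,
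\begin{equation}\label{B}
\me b(\log^+|M|)J(\log^+|M|)<\infty\quad\text{and}\quad\me b(\log^+|Q|)J(\log^+|Q|)<\infty.
\end{equation}
Earlier results for finite $\me\log|M|$ are in \cite{IR}. Power and exponential moments are treated in \cite{AIR}; see also the monograph \cite{Iks}.

Our results are expressed through the product
$$ \Xi\ \gl\ \Pi^*Y,\qquad\Pi^*\gl\sup_{n\ge0}|\Pi_n|, $$
where $Y\ge1$ is independent of $\Pi^*$ and
\begin{equation}\label{Y}
\mmp\{Y>y\}\ =\ 1\wedge\me\big[J(\log(|Q|/y));\,|Q|>y\big],\quad y\ge1.
\end{equation}
The law of $\Xi$ involves neither the signs of $M$ and $Q$ nor their dependence.

\begin{thm}\label{tail}
Let $(M,Q)$ be admissible and $X\in\{|\zi|,\zi^*\}$. There exist $c>0$ and, for each $r>0$, a finite $C_r$ such that
\begin{equation}\label{bounds}
c\,\mmp\{\Xi>x/c\}\ \le\ \mmp\{X>x\}\ \le\ C_r\,\me\min(1,\Xi/x)^r,\quad x>0.
\end{equation}
If $\mmp\{|M|>1\}>0$, or more generally if $\mmp\{\Xi>x\}\asymp\mmp\{\Xi>2x\}$, then
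\begin{equation}\label{asymp}
\mmp\{X>x\}\ \asymp\ \mmp\{\Xi>x\},\quad x>0.
\end{equation}
\end{thm}

The classical tail results \cite{Kes,Gol,Grey} are sharper than (\ref{asymp}), but each is confined to a particular regime. For example, suppose that $\me|M|^\kappa=1$ and $\me|M|^\kappa\log^+|M|<\infty$ for some $\kappa>0$. The Cram\'er--Lundberg estimate for $\Pi^*$ then turns (\ref{asymp}) into $\mmp\{|\zi|>x\}\asymp x^{-\kappa}\me\min(Y,x)^\kappa$, whatever the law of $Q$. For $Q$ with a regularly varying tail, compare \cite{DK}.

From now on, $f$ and $b$ denote nondecreasing functions from $[0,\infty)$ to $[1,\infty)$. Such a function $h$ is \emph{doubling} if $h(2t)\le Ch(t)$, and \emph{submultiplicative} if $h(s+t)\le Ch(s)h(t)$, for all $s,t\ge0$. In the latter case $p=\lim_{t\to\infty}t^{-1}\log h(t)$ exists in $[0,\infty)$, and we write $h\in\cM_p$. Doubling functions belong to $\cM_0$. Put
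\begin{equation}\label{hatb}
\hb(t)\ \gl\ \int_{[0,t)}b(t-s)\,dJ(s),\quad t\ge0,
\end{equation}
where $dJ$ has an atom of size $J(0)$ at the origin, and consider the condition
\begin{equation}\label{H}
\me\,\hb(\log^+|M|)<\infty\quad\text{and}\quad\me\,\hb(\log^+|Q|)<\infty.
\end{equation}

\begin{thm}\label{mom}
Let $(M,Q)$ be admissible and $X\in\{|\zi|,\zi^*\}$.

{\rm(a)} If $\mmp\{|M|>1\}>0$ or $f\in\cM_0$, then $\me f(X)<\infty$ if, and only if, $\me f(\Xi)<\infty$.

{\rm(b)} If $b\in\cM_p$, then $\me b(\log^+X)<\infty$ if, and only if, (\ref{H}) holds and, in the case $p>0$, also $\me|M|^p<1$.

{\rm(c)} If $b$ is doubling, then $\me b(\log^+X)<\infty$ if, and only if, (\ref{B}) holds.
\end{thm}

A regularly varying function of positive index is asymptotically equivalent to a doubling one. So (c) contains the theorem of \cite{AI}, and it also covers slowly varying $b$. With $b(t)=e^{pt}$, part (b) is Theorem 1.4 of \cite{AIR}. Part (b) also fills the range between these two results. For instance, if $0<\beta<1$, then $\me\exp((\log^+|\zi|)^\beta)$ is finite if, and only if,
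\begin{equation}\label{weibull}
\me\exp(\zeta^\beta)J(\zeta^{1-\beta})<\infty\quad\text{for }\zeta=\log^+|M|\text{ and }\zeta=\log^+|Q|.
\end{equation}
None of the three classes of functions can be enlarged.

\begin{thm}\label{opt}
{\rm(a)} The conditions $\me f(|\zi|)<\infty$ and $\me f(\Xi)<\infty$ are equivalent for all admissible $(M,Q)$ if, and only if, $f\in\cM_0$.

{\rm(b)} Conditions (\ref{Z}) and (\ref{H}) are equivalent for all admissible $(M,Q)$ if, and only if, $b\in\cM_0$.

{\rm(c)} Conditions (\ref{Z}) and (\ref{B}) are equivalent for all admissible $(M,Q)$ if, and only if, $b$ is doubling.
\end{thm}

\begin{rem}\rm
Theorem \ref{mom}(a) leaves out only the case where $|M|\le1$ a.s.\ and $f\notin\cM_0$. Here the marginal laws need not decide the question. Let $\mmp\{M=1\}=1/3=1-\mmp\{M=1/2\}$ and $\mmp\{Q=1\}=1/3=1-\mmp\{Q=0\}$. If $Q=\1_{\{M=1\}}$, then $\me3^{\zi}=\infty$. If instead $Q=0$ on $\{M=1\}$, then $\zi\le2$.
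\end{rem}

The exact asymptotics require more notation. Put
$$ \xi_n\gl\log|M_n|,\quad\eta_n\gl\log(|M_n|\vee|Q_n|),\quad S_n\gl\log|\Pi_n|,\quad S_n^*\gl\max_{0\le k\le n}S_k, $$
and let $(\xi,\eta)$ be a copy of $(\xi_1,\eta_1)$ independent of everything else. With $S^*\gl\log\Pi^*$ and $q\gl\mmp\{S^*=0\}>0$, define the measure
$$ V(B)\ \gl\ q^{-1}\sum_{n\ge0}\mmp\{S_n^*=0,\,-S_n\in B\} $$
on $[0,\infty)$. Write $V(t)\gl V([0,t))$, which is $0$ for $t\le0$. Finally, let
$$ G(t)\gl\me V(\eta-t),\qquad\Lambda(t)\gl\me\big[G(t-S^*);\,S^*\le t\big]. $$

\begin{thm}\label{exact}
Let $(M,Q)$ be admissible and $X\in\{|\zi|,\zi^*\}$.

{\rm(a)} If $\mmp\{X>x\}$ is slowly varying, then $\mmp\{X>x\}\sim\Lambda(\log x)$ as $x\to\infty$.

{\rm(b)} If $1\wedge G$ is the tail of a subexponential law on $[0,\infty)$, then $\mmp\{X>x\}\sim G(\log x)$ as $x\to\infty$.
\end{thm}

If $\me\xi=-a$ is finite, then $V(t)\sim t/a$. If, moreover, the integrated tail of $\eta$ is subexponential, (b) becomes
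$$ \mmp\{|\zi|>x\}\ \sim\ \frac1a\int_{\log x}^\infty\mmp\{\eta>y\}\,dy. $$
For positive $M$ and $Q$ this is due to Dyszewski \cite{Dys}, under an extra moment condition, and to Korshunov \cite{Kor}. Both assume a finite mean. The version for the supremum of a perturbed random walk with finite mean is in \cite{PZ}. For the supremum of an ordinary random walk with infinite mean, Denisov, Foss and Korshunov \cite{DFK} obtained the analogue of (b). Their Section 2 also gives the asymptotics of $V$ when $A$ varies regularly. Theorem \ref{exact} allows arbitrary signs and an infinite or undefined mean, and part (a) needs no subexponentiality.

\subsection{The branching random walk}

Consider a branching random walk started by one individual at the origin. The displacements of the children of an individual form an independent copy of a point process $\mathcal Z$ on $\mr$ with $\me\mathcal Z(\mr)>1$. Infinite families are allowed. Fix $\gamma>0$ such that $m(\gamma)\gl\me\int e^{\gamma x}\mathcal Z(dx)<\infty$. An individual $v$ of generation $|v|$ at position $x$ has weight $L(v)\gl e^{\gamma x}/m(\gamma)^{|v|}$, and
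$$ W_n\ \gl\ \sum_{|v|=n}L(v) $$
is a nonnegative martingale with a.s.\ limit $W$. In this context $(M,Q)$ is defined by
\begin{equation}\label{MQ}
\me h(M,Q)\ =\ \me\sum_{|v|=1}L(v)h(L(v),W_1)
\end{equation}
for measurable $h\ge0$. Thus $0<M\le Q$ and $\mmp\{Q\in dx\}=x\,\mmp\{W_1\in dx\}$. By \cite[Theorem 1.3]{AI}, $(W_n)$ is uniformly integrable if, and only if, (\ref{conv}) holds. In that case, let $\whW$ have the size-biased law $x\,\mmp\{W\in dx\}$.

\begin{thm}\label{brw}
Let $(W_n)$ be uniformly integrable.

{\rm(a)} The conclusions of Theorems \ref{tail} and \ref{exact} hold for $X=\whW$. In particular, $\me[W;W>x]\asymp\mmp\{\Xi>x\}$ if $\mmp\{M>1\}>0$.

{\rm(b)} If $\mmp\{M>1\}>0$ or $f$ is doubling, then $\me Wf(W)<\infty$ if, and only if, $\me f(\Xi)<\infty$.

{\rm(c)} If $b\in\cM_p$, then $\me Wb(\log^+W)<\infty$ if, and only if,
$$ \me W_1\hb(\log^+W_1)<\infty\quad\text{and, in the case $p>0$,}\quad m((1+p)\gamma)<m(\gamma)^{1+p}. $$
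If $b$ is doubling, $\hb$ may be replaced by $bJ$.
\end{thm}

The last assertion contains Theorem 1.4 of \cite{AI}. Weighted moments of $W$ were also studied by Alsmeyer and Kuhlbusch \cite{AK}, under the $L\log L$ condition, and by Liang and Liu \cite{LL1}. The latter obtained a criterion for $\me W^\alpha\ell(W)<\infty$ with $\alpha>1$ and $\ell$ slowly varying, and a sufficient condition for $\alpha=1$. Regularly varying tails of $W$ are treated in \cite{LL2} under an additional moment condition. Theorem \ref{brw} needs no such hypotheses. It gives no moment criterion, however, when $M\le1$ a.s.\ and $f$ is not doubling.

The proofs compare both $\zi$ and $\whW$ with the largest term of the perpetuity. Such a comparison was made in \cite{AI,AIR} for particular moments and in \cite{Dys} for subexponential tails. We obtain it in general from good-$\lambda$ inequalities, a technique of Burkholder and Gundy (see \cite{Bur}). The largest term is then compared with $\Xi$ by counting exceedances.

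Section 2 deals with the functions $V$ and $\hb$, and Section 3 with the largest term. Theorems \ref{tail}--\ref{opt} and \ref{exact} are proved in Section 4, and Theorem \ref{brw} in Section 5.

\section{Properties of the functions involved}

In this section and the next we assume (\ref{nonzero}) and (\ref{conv}). Condition (\ref{degen}) enters only in Lemma \ref{lower}. Since $A$ is concave and nondecreasing, $J$ is continuous and nondecreasing on $[0,\infty)$, and $J(2t)\le2J(t)$. The following lemma is essentially known, see \cite{Er,DFK}.

\begin{lemma}\label{V}
For all $t>0$ and $s\in\mr$,
$$ J(t)\le V(t)\le2J(t)/q\quad\text{and}\quad V([s,s+t))\le V(t). $$
Moreover, $V(t)\to\infty$ as $t\to\infty$.
\end{lemma}

\begin{proof}
Let $\sigma\gl\inf\{n\ge1:S_n\le0\}$ and $H\gl-S_\sigma$. By duality \cite[XII.2]{Fel}, $qV$ is the renewal measure of $H$ and $\me\sigma=1/q$. The last two assertions are standard properties of renewal measures. Since $\xi_1^-\le H\le\sum_{k\le\sigma}\xi_k^-$, Wald's identity gives $A(t)\le\me(H\wedge t)\le A(t)/q$. Now add independent copies of $H\wedge t$ until the sum is at least $t$. The expected number of summands is $qV(t)$, so that $t\le qV(t)\,\me(H\wedge t)\le2t$. The first assertion follows.
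\end{proof}

Put $G_M(t)\gl\me V(\xi-t)$ and $G_Q(t)\gl\me V(\log|Q|-t)$. Then
\begin{equation}\label{GMQ}
G_M\vee G_Q\ \le\ G\ \le\ G_M+G_Q.
\end{equation}
By Lemma \ref{V} and (\ref{conv}), $G_Q(0)<\infty$ and
\begin{equation}\label{GY}
G_Q(t)\ \asymp\ \mmp\{\log Y>t\},\quad t\ge0.
\end{equation}

\begin{lemma}\label{hat}
{\rm(a)} Let $\zeta\ge0$ be a random variable and $\mu$ a finite measure on $(0,\infty)$ with $\mu((t,\infty))\asymp\me V(\zeta-t)$ for $t\ge0$. Then $\int b\,d\mu<\infty$ if, and only if, $\me\,\hb(\zeta)<\infty$.

{\rm(b)} The function $\hb$ is nondecreasing, and $J\le\hb\le bJ$ on $(0,\infty)$. If $b$ is doubling, then $\hb\asymp bJ$ on $(0,\infty)$.

{\rm(c)} If $b(t)=\exp(t^\beta)$, $0<\beta<1$, then $\hb(t)\asymp b(t)J(t^{1-\beta})$ for $t\ge1$.
\end{lemma}

\begin{proof}
(a) The measure $\mu'(B)\gl\me\int_{[0,\zeta)}\1_B(\zeta-s)\,dJ(s)$ satisfies $\int b\,d\mu'=\me\,\hb(\zeta)$. Its tail is $\me[J(\zeta-t);\zeta>t]$, which is comparable with that of $\mu$ by Lemma \ref{V}. As $b$ is nondecreasing, the two integrals are comparable.

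(b) Use (\ref{hatb}) and $\hb(t)\ge b(t/2)J(t/2)$.

(c) With $u=t^{1-\beta}$ we have $e^{-s/u}\le b(t-s)/b(t)\le e^{-\beta s/u}$ for $0\le s\le t$. So $\hb(t)/b(t)$ lies between $J(u)/e$ and $\sum_{k\ge0}e^{-\beta k}J((k+1)u)\le CJ(u)$.
\end{proof}

Part (c) shows that (\ref{weibull}) is a special case of (\ref{H}).

\section{Auxiliary results}

For an index or stopping time $\tau$, a superscript $(\tau)$ marks a quantity computed from the shifted sequence $(M_{\tau+n},Q_{\tau+n})_{n\ge1}$. Put $\zeta_n\gl S_{n-1}+\eta_n$, so that $S_n\le\zeta_n$, and
$$ T\gl0\vee\sup_{n\ge1}\zeta_n,\qquad K\gl e^T=\sup_{n\ge0}\big(|\Pi_n|\vee|\Pi_nQ_{n+1}|\big). $$
For $t\ge0$, let $\tau_t\gl\inf\{n\ge1:\zeta_n>t\}$. Then $\{T>t\}=\{\tau_t<\infty\}$.

Let $F$ be the defective law of the first strictly ascending ladder height of $(S_n)$. It has mass $1-q$, the law of $S^*$ is $q\sum_{j\ge0}F^{*j}$, and
\begin{equation}\label{F}
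F((t,\infty))\ =\ \sum_{n\ge0}\mmp\{S_n^*=0,\,S_{n+1}>t\}\ =\ qG_M(t),\quad t\ge0.
\end{equation}
In particular, $G(0)<\infty$ by (\ref{GMQ}). Splitting $(S_0,\dots,S_n)$ at the first index where its maximum is attained gives the classical Wiener--Hopf identity
\begin{equation}\label{WH}
\sum_{n\ge0}\me\varphi(S_n^*,S_n^*-S_n)\ =\ \me\int\varphi(S^*,v)\,V(dv)
\end{equation}
for measurable $\varphi\ge0$.

\begin{lemma}\label{max}
For $t\ge0$ and $\tau=\tau_t$,
\begin{equation}\label{renew}
\Lambda(t)\ =\ \mmp\{T>t\}+\me\big[\Lambda(t-S_\tau);\,\tau<\infty,\,S_\tau\le t\big].
\end{equation}
Consequently,
\begin{equation}\label{TL}
\mmp\{T>t\}\ \le\ \Lambda(t)\ \le\ (1+G(0))\,\mmp\{T>t\}.
\end{equation}
Furthermore, $\mmp\{K>x\}\asymp\mmp\{\Xi>x\}$ for $x>0$.
\end{lemma}

\begin{proof}
Let $N_t$ be the number of $n\ge1$ with $S_{n-1}^*\le t<\zeta_n$. By (\ref{WH}),
$$ \me N_t\ =\ \me\big[V(\eta+S^*-t);\,S^*\le t\big]\ =\ \Lambda(t). $$
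If $\tau=\infty$, then $N_t=0$. If $\tau<\infty$, then $S_{\tau-1}^*\le t$ because $S_k\le\zeta_k$, so $\tau$ is the first index counted. Further indices are counted only if $S_\tau\le t$, and then their number is $N^{(\tau)}_{t-S_\tau}$. This proves (\ref{renew}). Since $\Lambda\le G(0)$, (\ref{TL}) follows.

The same computation of the mean, with $\xi$ in place of $\eta$, gives
$$ \me\big[G_M(t-S^*);\,S^*\le t\big]\ =\ \sum_{n\ge0}\mmp\{S_n^*\le t<S_{n+1}\}\ =\ \mmp\{S^*>t\}. $$
Hence, by (\ref{GMQ}) and (\ref{GY}),
$$ \Lambda(t)\ \asymp\ \mmp\{S^*>t\}+\mmp\{S^*\le t<S^*+\log Y\}\ =\ \mmp\{\log\Xi>t\}. $$
This proves the last assertion for $x\ge1$. For $x<1$ both tails equal $1$.
\end{proof}

The stopping argument in the next lemma is in the spirit of Grincevi\v{c}ius' version of L\'evy's inequality, see \cite{Gol}.

\begin{lemma}\label{lower}
Suppose that (\ref{degen}) holds, and let $X\in\{|\zi|,\zi^*\}$. For each $\eps>0$ there exists $\delta>0$ such that
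\begin{equation}\label{L}
\mmp\{K>x\}\ \le\ (1+\eps)\,\mmp\{X>\delta x\},\quad x\ge1.
\end{equation}
\end{lemma}

\begin{proof}
The law of a nondegenerate perpetuity with $\mmp\{M=0\}=0$ has no atoms \cite[Theorem 1.3]{AIR}. It follows that
$$ \theta(s)\ \gl\ \sup_{|u|\vee|v|\ge1}\mmp\{|u+v\zi|\le s\}\ \to\ 0\quad\text{as }s\downarrow0. $$
Indeed, let $s<1$. If $|v|\ge\sqrt s$, the event confines $\zi$ to an interval of length at most $2\sqrt s$. Otherwise $|u|\ge1$, and the event forces $|\zi|\ge(1-s)/\sqrt s$.

The stopping time $\tau\gl\inf\{n\ge0:|Z_n|\vee|\Pi_n|>x/2\}$ is finite on $\{K>x\}$. On $\{\tau<\infty\}$ we have $\zi=Z_\tau+\Pi_\tau\zi^{(\tau)}$. Thus $\mmp\{|\zi|>\delta x\}\ge(1-\theta(2\delta))\,\mmp\{K>x\}$.
\end{proof}

\begin{lemma}\label{iter}
Let $X\ge0$ and $\Delta\ge1$ be random variables. Suppose that for each $\eps>0$ there is $\delta\in(0,1)$ with
\begin{equation}\label{good}
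\mmp\{X>3x\}\ \le\ \mmp\{\Delta>\delta x\}+\eps\,\mmp\{X>x\},\quad x\ge1.
\end{equation}
Then $\mmp\{X>x\}\le C_r\,\me\min(1,\Delta/x)^r$ for all $r,x>0$. The hypothesis holds for $(X,\Delta)=(\zi^*,K)$.
\end{lemma}

\begin{proof}
Put $u(x)\gl\me\min(1,\Delta/x)^r$ and $\rho(x)\gl\mmp\{X>x\}/u(x)$. Then $u(x)\le3^ru(3x)$ and $\mmp\{\Delta>\delta x\}\le\delta^{-r}u(x)$. With $\eps=3^{-r}/2$, (\ref{good}) gives $\rho(3x)\le(3/\delta)^r+\rho(x)/2$ for $x\ge1$. Since $\rho\le3^r$ on $(0,3]$, induction yields $\rho\le2(3/\delta)^r$ everywhere.

For the last claim, let $\tau\gl\inf\{n:Z_n^*>x\}$. On $\{\zi^*>3x,\,K\le\delta x\}$ we have $\tau<\infty$, $Z_\tau^*\le2x$ and $|\Pi_\tau|\le\delta x$, and therefore $\zi^{*(\tau)}>1/\delta$. Hence (\ref{good}) holds with $\eps=\mmp\{\zi^*>1/\delta\}$, which tends to $0$ with $\delta$.
\end{proof}

Submultiplicative moments of the supremum of a random walk with negative drift were studied by Sgibnev \cite{Sg}. We need the following version, in which the mean need not exist.

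\begin{lemma}\label{ximom}
Let $b\in\cM_p$. Then $\me b(\log\Xi)<\infty$ if, and only if, (\ref{H}) holds and, in the case $p>0$, also $\me|M|^p<1$.
\end{lemma}

\begin{proof}
Multiplying $b$ by a constant, we may assume $b(s+t)\le b(s)b(t)$. Then $b(t)\ge e^{pt}$ by the subadditivity of $\log b$. Moreover, $\me b(\log\Xi)$ is finite if, and only if, $\me b(S^*)$ and $\me b(\log Y)$ are finite. By Lemma \ref{hat}(a), (\ref{GY}) and (\ref{F}), condition (\ref{H}) says that $\int b\,dF$ and $\me b(\log Y)$ are finite. So only $\me b(S^*)$ remains to be considered.

If $\me b(S^*)<\infty$, then $\int b\,dF<\infty$ and $\me e^{pS^*}<\infty$. For $p>0$, write $e^{pS^*}=\max(1,|M_1|^pe^{pS^{*(1)}})$. The second entry is less than $1$ with positive probability. Taking expectations gives $\me|M|^p<1$.

Conversely, suppose that $\int b\,dF<\infty$, and that $\me|M|^p<1$ if $p>0$. Then $\lambda\gl\int e^{pt}F(dt)<1$. This is clear for $p=0$, and for $p>0$ it follows from
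$$ q\sum_{j\ge0}\lambda^j\ =\ \me e^{pS^*}\ \le\ \sum_{n\ge0}(\me|M|^p)^n\ <\ \infty. $$
Let $F_1$ and $F_2$ be the restrictions of $F$ to $(0,c]$ and $(c,\infty)$. Choose first $c$ and then $p'>p$ such that $\lambda'\gl\int e^{p't}F_1(dt)+\int b\,dF_2<1$. As $b(t)\le Ce^{p't}$,
$$ \int b\,dF^{*n}\ \le\ \sum_{k=0}^n\binom nk\Big(\int b\,dF_1^{*k}\Big)\Big(\int b\,dF_2\Big)^{n-k}\ \le\ C(\lambda')^n. $$
Summing over $n$ gives $\me b(S^*)<\infty$.
\end{proof}

The last two lemmas prepare the proof of Theorem \ref{exact}. The upper bound in part (b) of the first follows Zachary's proof \cite{Za} of Veraverbeke's theorem.

\begin{lemma}\label{Tas}
{\rm(a)} If $\mmp\{K>x\}$ is slowly varying, then $\mmp\{T>t\}\sim\Lambda(t)$.

{\rm(b)} If $1\wedge G$ is a subexponential tail, then $\mmp\{T>t\}\sim G(t)$.
\end{lemma}

\begin{proof}
(a) We show that the last term in (\ref{renew}) is $o(\Lambda(t))$. Fix $c>0$, and $h>0$ with $\mmp\{T\le h\}\ge1/2$. The event $\{\tau<\infty,S_\tau\le t\}$ is covered by the following three events, all understood as subsets of $\{\tau<\infty\}$:
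\begin{gather*}
E_1\gl\{S_\tau\le t-c\},\qquad E_2\gl\{S_\tau\le t,\ \zeta_\tau\le t+h\},\\
E_3\gl\{t-c<S_\tau\le t,\ \zeta_\tau>t+h\}.
\end{gather*}
The contribution of $E_1$ is at most $\Lambda(t)\sup_{y\ge c}\Lambda(y)$. On $E_2\cap\{T^{(\tau)}\le h\}$ we have $t<T\le t+h$. Hence $\mmp(E_2)\le2\,\mmp\{t<T\le t+h\}=o(\Lambda(t))$ by slow variation. Finally, (\ref{WH}) and Lemma \ref{V} give
\begin{align*}
\mmp(E_3)\ &\le\ \int\mmp\{S^*\le t,\ t-c<S^*-v+\xi\le t,\ S^*-v+\eta>t+h\}\,V(dv)\\
&\le\ V(c)\,\mmp\{S^*\le t,\ \eta+S^*-t>h\}\ \le\ \frac{V(c)}{V(h)}\,\Lambda(t).
\end{align*}
Here we used that, given $S^*$ and $\xi$, the variable $v$ ranges over a half-open interval of length $c$. Therefore
$$ \limsup_{t\to\infty}\frac{\Lambda(t)-\mmp\{T>t\}}{\Lambda(t)}\ \le\ \sup_{y\ge c}\Lambda(y)+G(0)\frac{V(c)}{V(h)}. $$
Let $h\to\infty$ and then $c\to\infty$, noting that $\Lambda(y)\to0$ by dominated convergence.

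(b) For $t\ge c>0$, let $N$ be the number of $n\ge1$ with $S_{n-1}^*\le c$ and $\zeta_n>t$. By (\ref{WH}),
$$ G(t)\,\mmp\{S^*\le c\}\ \le\ \me N\ =\ \me[G(t-S^*);S^*\le c]\ \le\ G(t-c). $$
The upper bound is unchanged if $t$ and $c$ are shifted by the same amount. Restarting at the first counted index thus gives $\me N\le(1+G(t-c))\,\mmp\{T>t\}$. Letting $t\to\infty$ and then $c\to\infty$, we obtain $\liminf_{t\to\infty}\mmp\{T>t\}/G(t)\ge1$.

Now take $c$ so large that $\eps\gl\mmp\{T>c\}<1$; note that $\eps>0$ by (\ref{TL}). We have $T\le c$ on $\{\tau_c=\infty\}$, and $T\le\zeta_{\tau_c}+T^{(\tau_c)}$ otherwise. By iteration, $T$ is stochastically smaller than $c+\chi_1+\dots+\chi_\kappa$. Here $\mmp\{\kappa=k\}=(1-\eps)\eps^k$ for $k\ge0$, and the $\chi_i$ are i.i.d., independent of $\kappa$, and distributed as $\zeta_{\tau_c}$ given $\tau_c<\infty$. For $t\ge c$,
$$ \mmp\{\chi_1>t\}\ \le\ \me N/\eps\ \le\ G(t-c)/\eps\ \sim\ G(t)/\eps. $$
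The tail of a geometric sum of i.i.d.\ subexponential variables is asymptotic to the mean number of terms times the tail of one term \cite[Chapter 3]{FKZ}. Applied to a dominating law, this yields $\limsup_{t\to\infty}\mmp\{T>t\}/G(t)\le\me\kappa/\eps=1/(1-\eps)$. Let $c\to\infty$.
\end{proof}

\begin{lemma}\label{transfer}
Let $X\ge0$ satisfy the conclusion of Lemma \ref{lower} and
\begin{equation}\label{U}
\me\min(X,x)\ \le\ \me\min(\zi^*,x),\quad x>0.
\end{equation}
If $\mmp\{X>x\}$ or $\mmp\{K>x\}$ is slowly varying, then $\mmp\{X>x\}\sim\mmp\{K>x\}$.
\end{lemma}

\begin{proof}
Let $\ell$ be the slowly varying tail. By (\ref{L}), $\mmp\{K>x\}\le C\ell(x)$. Lemma \ref{iter} with $r=1$ and Karamata's theorem $\int_0^x\ell(y)\,dy\sim x\ell(x)$ give $\mmp\{\zi^*>x\}\le C'\ell(x)$. For $\rho\in(0,1)$, (\ref{U}) then implies
$$ \mmp\{X>x\}\ \le\ \frac1x\int_0^x\mmp\{\zi^*>y\}\,dy\ \le\ \mmp\{\zi^*>\rho x\}+(C'\rho+o(1))\ell(x). $$
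Apply (\ref{good}) for $(\zi^*,K)$ at the point $\rho x/3$. It follows that for each $\eps>0$ there is $\delta>0$ with
$$ \mmp\{X>x\}\ \le\ \mmp\{K>\delta x\}+\eps\ell(x)\quad\text{for all large }x. $$
Since one of the two tails equals $\ell$, and $\ell(\delta x)\sim\ell(x)$, this and (\ref{L}) prove the lemma.
\end{proof}

\section{Proofs of the results for perpetuities}

\subsection{Proof of Theorem \ref{tail}}

Lemmas \ref{lower} and \ref{iter} give (\ref{bounds}) with $K$ in place of $\Xi$. For any $\Delta\ge0$,
\begin{equation}\label{layer}
\me\min(1,\Delta/x)^r\ =\ \int_0^1\mmp\{\Delta>xs^{1/r}\}\,ds,
\end{equation}
so Lemma \ref{max} allows us to replace $K$ by $\Xi$.

If $\mmp\{\Xi>x\}\asymp\mmp\{\Xi>2x\}$, there is $r_0$ such that $\mmp\{\Xi>sx\}\le Cs^{-r_0}\mmp\{\Xi>x\}$ for $0<s\le1$ and $x>0$. Then (\ref{asymp}) follows from (\ref{bounds}) and (\ref{layer}) with $r>r_0$.

Finally, if $\mmp\{|M|>1\}>0$, choose $n$ with $\mmp\{|\Pi_n|\ge2\}>0$. Since $\Pi^*\ge|\Pi_n|\Pi^{*(n)}$, we have $\mmp\{\Xi>2x\}\ge\mmp\{|\Pi_n|\ge2\}\,\mmp\{\Xi>x\}$.\hfill$\square$

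\subsection{Proof of Theorem \ref{mom}}

If $b\in\cM_p$, then $f(x)=b(\log^+x)$ is doubling and so belongs to $\cM_0$. Hence (b) follows from (a) and Lemma \ref{ximom}, and (c) follows from (b) and Lemma \ref{hat}(b). When $\mmp\{|M|>1\}>0$, part (a) is immediate from (\ref{asymp}).

It remains to prove (a) when $|M|\le1$ a.s.\ and $f\in\cM_0$. We may assume $f\ge2$ and $f(x+y)\le f(x)f(y)$. Now $\Xi=Y$ and $q=1$, and $V(t)=\me\nu(t)$, where $\nu(t)\gl\#\{n\ge0:-S_n<t\}$. With $\Theta_n\gl|\Pi_{n-1}Q_n|$ we thus have
\begin{equation}\label{sumtheta}
\sum_{n\ge1}\mmp\{\Theta_n>x\}\ =\ G_Q(\log x),\quad x>0.
\end{equation}

\emph{Sufficiency}. Let $\me f(Y)<\infty$. By (\ref{GY}) and (\ref{sumtheta}), there is $c\ge1$ with
$$ \sum_{n\ge1}\me[f(\Theta_n);\Theta_n>c]\ \le\ 1/4. $$
By Lemma \ref{V}, $G_Q(\log x)\le G_Q(0)+V(\log^-x)\le C(1+\log^-x)$. Hence $\sum_n\me(\Theta_n\wedge c)=\int_0^cG_Q(\log x)\,dx$ is finite. We can therefore choose $\eps>0$ such that
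$$ e^{\eps c}\le2\quad\text{and}\quad\sum_{n\ge1}\me[e^{\eps\Theta_n}-1;\Theta_n\le c]\le1/4. $$
Put $\phi(x)\gl e^{\eps x}$ for $x\le c$ and $\phi(x)\gl f(x)$ for $x>c$. This function is nondecreasing. Only finitely many $\Theta_n$ exceed $c$, and $f(x)\le Ce^{\eps x}$, so that
$$ f(\zi^*)\ \le\ C\prod_{n\ge1}\phi(\Theta_n)\ =\ C\prod_{n\ge1}(1+a_n),\qquad a_n\gl\phi(\Theta_n)-1\ge0. $$
We conclude as in Khas'minskii's lemma. Because $|\Pi_n|\le1$, the conditional expectation of $\sum_{k>n}a_k$ given $(M_j,Q_j)_{j\le n}$ is at most $1/2$ for each $n\ge0$. Expanding the product and conditioning successively, we find
$$ \me f(\zi^*)\ \le\ C\sum_{j\ge0}\ \sum_{n_1<\dots<n_j}\me\,a_{n_1}\cdots a_{n_j}\ \le\ C\sum_{j\ge0}2^{-j}\ <\ \infty. $$

\emph{Necessity}. Choose $c\ge1$ with $\mmp\{\zi^*>c\}\le1/8$. The Markov property gives $\me\nu(t)^2\le2V(t)^2$. By the Cauchy--Schwarz inequality, $\me[\nu(t);\zi^*>c]\le V(t)/2$, and thus
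$$ \sum_{n\ge0}\mmp\{Z_n^*\le c,\,-S_n<t\}\ \ge\ \me[\nu(t);\zi^*\le c]\ \ge\ V(t)/2 $$
(compare Lemma 3.3 of \cite{AI}). For $x\ge c$, the events
$$ \{Z_n^*\le c,\ \Theta_{n+1}>x,\ \zi^{*(n+1)}\le c\},\quad n\ge0, $$
are disjoint, and each of them implies $|\zi|>x-2c$. Conditioning on $Q_{n+1}$ and summing over $n$, we obtain
$$ \mmp\{|\zi|+2c>x\}\ \ge\ \tfrac7{16}\,G_Q(\log x),\quad x\ge c. $$
Since $f(|\zi|+2c)\le f(2c)f(|\zi|)$, (\ref{GY}) shows that $\me f(|\zi|)<\infty$ implies $\me f(Y)<\infty$.\hfill$\square$

\subsection{Proof of Theorem \ref{opt}}

Only the ``only if'' parts need proof. We begin with a construction. Let $h:[0,\infty)\to[1,\infty)$ be nondecreasing but not submultiplicative. For $k\ge1$, choose $x_k,y_k\ge0$ with $h(x_k+y_k)\ge16^kh(x_k)h(y_k)$, and put $z_k\gl2^k\vee x_k\vee y_k$. Define
$$ \mu_-\gl\sum_{k\ge1}2^{-k-1}\delta_{-z_k},\qquad\mu_+\gl c\sum_{k\ge1}4^{-k}\Big(\frac{\delta_{x_k}}{h(x_k)}+\frac{\delta_{y_k}}{h(y_k)}\Big), $$
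where $c$ makes $\mu_+$ a probability measure. The measure $\mu_-$ has mass $1/2$. If the law of $\xi$ coincides with $\mu_-$ on $(-\infty,0)$, then $\me\xi^-=\infty$ and $J(z_k)\le1/\mmp\{\xi\le-z_k\}\le2^{k+1}$. Hence
\begin{equation}\label{counter}
\int hJ\,d\mu_+<\infty,\quad\text{whereas}\quad\iint h(x+y)\,\mu_+(dx)\,\mu_+(dy)=\infty.
\end{equation}
Note also that (\ref{degen}) holds whenever $\zi$ converges and is unbounded.

(a) Suppose that $f$ is not submultiplicative, and take $h=f$. Let $M>0$ and $Q$ be independent, $\log M$ having law $\mu_-+\delta_0/2$ and $Q$ having law $\mu_+$. Then $\me f(Q)J(\log^+Q)<\infty$ by (\ref{counter}). So (\ref{conv}) holds, and $\me f(\Xi)=\me f(Y)<\infty$ by Lemma \ref{hat}, applied to $t\mapsto f(e^t)$. But $\zi\ge Q_1+Q_2$ on $\{M_1=1\}$, whence $\me f(\zi)=\infty$.

If $f\in\cM_p$ with $p>0$, then $f(x)\ge e^{px}/C$. Take $Q=1$ and $\mmp\{M=1\}=e^{-p}=1-\mmp\{M=1/2\}$. Then $\Xi=1$. On the other hand, $\mmp\{\zi>n\}\ge e^{-pn}$ for all $n$, so $\me f(\zi)=\infty$.

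(b) For $b\notin\cM_0$ we exhibit an admissible pair that satisfies (\ref{B}), hence (\ref{H}), but not (\ref{Z}). Suppose first that $b$ is not submultiplicative, and take $h=b$. Let $Q=1$, and let $M>0$ be such that $\log M$ has law $\mu_-+\mu_+/2$. By (\ref{counter}), condition (\ref{B}) holds. Erickson \cite{Er} proved that $\me\xi^-=\infty$ and $\me J(\xi^+)<\infty$ together imply $S_n\to-\infty$ a.s., so (\ref{conv}) holds as well. But $\zi\ge M_1M_2$, and (\ref{Z}) fails by (\ref{counter}).

If $b\in\cM_p$ with $p>0$, take $Q=1$ and a bounded $M>0$ with $\me\log M<0$ and $\me M^p\ge1$, and use Theorem \ref{mom}(b).

(c) Suppose that (\ref{Z}) and (\ref{B}) are always equivalent. The examples in (b) show that $b\in\cM_0$. Hence (\ref{H}) implies (\ref{B}) for every admissible pair. Take $M=1/e$. Then $J(t)=1\vee t$ and $b(t)\le\hb(t)\le b(t)+I(t)$ for $t\ge1$, where $I(t)\gl\int_0^tb(s)\,ds$.

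We claim that $tb(t)\le C\,\hb(t)$ for $t\ge1$. Otherwise there are distinct $t_k\ge1$ with $t_kb(t_k)\ge2^k\,\hb(t_k)$. Choosing $\mmp\{Q=e^{t_k}\}$ proportional to $2^{-k}/\hb(t_k)$, we would get an admissible pair satisfying (\ref{H}) but not (\ref{B}).

Thus $tb(t)\le2CI(t)$ for $t\ge2C$. Integrating $(\log I)'\le2C/t$ gives $I(4t)\le4^{2C}I(t)$ for these $t$. Consequently $2tb(2t)\le I(4t)\le4^{2C}tb(t)$, and $b$ is doubling.\hfill$\square$

\subsection{Proof of Theorem \ref{exact}}

Both $|\zi|$ and $\zi^*$ satisfy the assumptions of Lemma \ref{transfer}. In case (a), this lemma gives $\mmp\{X>x\}\sim\mmp\{K>x\}$, and Lemma \ref{Tas}(a) applies. In case (b), Lemma \ref{Tas}(b) gives $\mmp\{K>x\}\sim G(\log x)$. This function is slowly varying, so Lemma \ref{transfer} applies.\hfill$\square$

\section{Size-biasing and the results for $W$}

Throughout this section $(W_n)$ is uniformly integrable. Thus $\me W=1$, and the pair (\ref{MQ}) satisfies (\ref{nonzero}) and (\ref{conv}). We do not use (\ref{degen}). Since $M\le Q$, we have $\eta=\log Q$ and $K=1\vee\sup_n\Pi_{n-1}Q_n$.

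\subsection{Connection with perpetuities}

Label the individuals by the finite sequences of positive integers, giving weight $0$ to absent ones. Write $u<v$ if $u$ is a strict ancestor of $v$. Then $L(vi)=L(v)\omega_i(v)$, where the sequences $\omega(v)=(\omega_i(v))_{i\ge1}$ are i.i.d. Put $D(v)\gl\sum_i\omega_i(v)$, and let $W(v)$ be the copy of $W$ built from the subtree rooted at $v$. Let $v|k$ denote the ancestor of $v$ in generation $k$. Iterating (\ref{MQ}) gives the many-to-one formula
\begin{equation}\label{mto}
\me\sum_{|v|=n}L(v)D(v)\,h\big((L(v|k),D(v|k))_{k\le n}\big)\ =\ \me h\big((\Pi_k,Q_{k+1})_{k\le n}\big).
\end{equation}
By Fatou's lemma, $W\ge\sum_{v\in B}L(v)W(v)$ for every set $B$ in which no vertex is an ancestor of another.

\begin{lemma}\label{brwLU}
The variable $X=\whW$ satisfies the conclusion of Lemma \ref{lower} and (\ref{U}).
\end{lemma}

\begin{proof}
Let $x\ge1$ and $0<\delta<1$. Let $B$ be the set of all $v$ such that $L(v)D(v)>x$ and $L(u)D(u)\le x$ for all $u<v$. By (\ref{mto}), $\me\sum_{v\in B}L(v)D(v)=\mmp\{K>x\}$. We also have
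$$ W\1_{\{W>\delta x\}}\ \ge\ \sum_{v\in B}\big(L(v)W(v)-\delta x\big)^+. $$
Given the $\omega(u)$ with $u\le v$, the mean of $W(v)$ is $D(v)$. So Jensen's inequality yields
$$ \mmp\{\whW>\delta x\}\ \ge\ \me\sum_{v\in B}\big(L(v)D(v)-\delta x\big)\ \ge\ (1-\delta)\,\mmp\{K>x\}. $$

Inequality (\ref{U}) is the concave bound used in \cite[Section 5]{AI}. We recall the argument. For $|v|=n\ge1$, the conditional mean of $W_n$ given the $\omega(u)$, $u<v$, is at most $\sum_{u<v}L(u)D(u)$. With $g(y)=\min(y,x)$, Jensen's inequality and (\ref{mto}) give
$$ \me W_ng(W_n)\ \le\ \me\sum_{|v|=n}L(v)\,g\Big(\sum_{u<v}L(u)D(u)\Big)\ =\ \me g(Z_n). $$
Now let $n\to\infty$ and use Fatou's lemma.
\end{proof}

\subsection{Two further auxiliary results}

Jensen's inequality reaches only concave functions. To go beyond them, we reveal the tree one family at a time. Enumerate the vertices as $v_1,v_2,\dots$ so that each comes after its ancestors, and put
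$$ \Delta_k\gl1\vee\max_{j\le k}L(v_j)D(v_j),\qquad\Delta\gl\sup_k\Delta_k. $$

\begin{lemma}\label{brwgood}
For all $r,x>0$, we have $\mmp\{W>x\}\le C_r\,\me\min(1,\Delta/x)^r$.
\end{lemma}

\begin{proof}
Let $\cH_k\gl\sigma(\omega(v_1),\dots,\omega(v_k))$. Let $B_0$ consist of the root, and for $k\ge1$ let $B_k$ be the set of those children of $v_1,\dots,v_k$ that are not among $v_1,\dots,v_k$. Then
$$ U_k\ \gl\ \sum_{u\in B_k}L(u)\ =\ 1+\sum_{j\le k}L(v_j)(D(v_j)-1) $$
has mean one. The $W(u)$, $u\in B_k$, are independent copies of $W$, independent of $\cH_k$. The inequality $W\ge\sum_{u\in B_k}L(u)W(u)$ is an a.s.\ equality, because both sides have mean one. Hence $U_k=\me(W|\cH_k)\to W$ a.s. It suffices to verify (\ref{good}) for $X=U^*\gl\sup_kU_k$.

Fix $x\ge1$ and $\delta\in(0,1)$. Let $\tau\gl\inf\{k:U_k>x\}\ge1$ and
$$ E\ \gl\ \{\tau<\infty,\ \Delta_\tau\le\delta x\}\ \in\ \cH_\tau. $$
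On $E$, the numbers $a_u\gl L(u)/x$, $u\in B_\tau$, satisfy $\sum a_u\le2$ and $a_u\le\delta$. By Doob's inequality, on $E$,
$$ \mmp\{U^*>3x\,|\,\cH_\tau\}\ \le\ \me\Big(\Big|\sum_{u\in B_\tau}a_u(W(u)-1)\Big|\ \Big|\ \cH_\tau\Big). $$
Split each $W(u)$ into its parts on $\{W(u)\le s\}$ and $\{W(u)>s\}$, and center both. Estimating the first sum in $L^2$ and the second in $L^1$, we bound the right-hand side by
$$ s\sqrt{2\delta}+4\,\me[W;W>s]. $$
For $s=\delta^{-1/4}$ this tends to $0$ with $\delta$. Since $\{U^*>3x,\Delta\le\delta x\}\subset E\subset\{U^*>x\}$, inequality (\ref{good}) follows.
\end{proof}

\begin{lemma}\label{Delta}
For all $x>0$, we have $\me[\Delta;\Delta>x]\le C\,\mmp\{K>x\}$.
\end{lemma}

\begin{proof}
Let $x=e^t\ge1$. If $\Delta_k>x$, let $v$ be the first vertex in the enumeration with $L(v)D(v)=\Delta_k$. Then $L(u)D(u)<L(v)D(v)$ for all $u<v$. The weight of a child of $u$ is at most $L(u)D(u)$, and the root has weight $1\le x$. Hence $L(w)<L(v)D(v)$ for all $w\le v$, and so
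$$ \Delta_k\1_{\{\Delta_k>x\}}\ \le\ \sum_vL(v)D(v)\,\1\Big\{L(v)D(v)>x\vee\max_{w\le v}L(w)\Big\}. $$
Let $k\to\infty$ and apply (\ref{mto}) and (\ref{WH}). This gives
\begin{align*}
\me[\Delta;\Delta>x]\ &\le\ \sum_{n\ge0}\mmp\{S_n+\eta_{n+1}>t\vee S_n^*\}\\
&=\ \me G\big((t-S^*)^+\big)\ =\ \Lambda(t)+G(0)\,\mmp\{S^*>t\}.
\end{align*}
By (\ref{TL}) and $S^*\le T$, the last expression is at most $C\,\mmp\{K>x\}$. In particular $\me\Delta<\infty$, which settles the case $x<1$.
\end{proof}

\subsection{Proof of Theorem \ref{brw}}

(a) For $d,x,r>0$,
$$ x\min(1,d/x)^{r+1}+\int_x^\infty\min(1,d/y)^{r+1}\,dy\ \le\ (2+1/r)\,d\min(1,d/x)^r. $$
Combining this with Lemma \ref{brwgood} (for $r+1$), Lemma \ref{Delta} and (\ref{layer}), we obtain
\begin{align*}
\mmp\{\whW>x\}\ &=\ x\,\mmp\{W>x\}+\int_x^\infty\mmp\{W>y\}\,dy\\
&\le\ C\,\me\big[\Delta\min(1,\Delta/x)^r\big]\ =\ C\int_0^1\me[\Delta;\Delta>xs^{1/r}]\,ds\\
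&\le\ C'\,\me\min(1,K/x)^r.
\end{align*}
Together with Lemma \ref{brwLU}, this provides for $X=\whW$ all the inequalities used in Subsections 4.1 and 4.4. Those proofs now apply unchanged.

(b) If $\mmp\{M>1\}>0$, use (\ref{asymp}). If $f$ is doubling, there is $r_0$ with $f(xy)\le Cy^{r_0}f(x)$ for $y\ge1$. The lower bound in (\ref{bounds}) then shows that $\me f(\whW)<\infty$ implies $\me f(\Xi)<\infty$. For the converse take $r>r_0$, and let $R$ be independent of $\Xi$ with $\mmp\{R>y\}=y^{-r}$ for $y\ge1$. The upper bound in (\ref{bounds}) equals $C_r\mmp\{\Xi R>x\}$, and $\me f(\Xi R)\le C\,\me R^{r_0}\,\me f(\Xi)$.

(c) Apply (b) to $f(x)=b(\log^+x)$ and use Lemma \ref{ximom}. As $M\le Q$ and $\hb$ is nondecreasing, (\ref{H}) reduces to the finiteness of $\me\,\hb(\log^+Q)=\me W_1\hb(\log^+W_1)$. By (\ref{MQ}), $\me M^p=m((1+p)\gamma)/m(\gamma)^{1+p}$. The last assertion follows from Lemma \ref{hat}(b).\hfill$\square$

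\begin{rem}\rm
Submultiplicativity cannot be dropped in Theorem \ref{brw}(c). If $b$ is not submultiplicative, take $M$ as in the proof of Theorem \ref{opt}(b). Draw $y$ from the subprobability measure $\mmp\{M\in dy\}/(y\lceil1/y\rceil)$ and give the root $\lceil1/y\rceil$ children of weight $y$. With the remaining probability, give it no children. The mean family size is $\me M^{-1}=\infty$, and (\ref{MQ}) returns the given $M$ together with some $Q\le M\vee2$. So $(W_n)$ is uniformly integrable and $\me W_1\hb(\log^+W_1)<\infty$. Yet $\me b(S^*)=\infty$ by (\ref{counter}), and hence $\me Wb(\log^+W)=\infty$ by Theorem \ref{brw}(b).
\end{rem}

\begin{thebibliography}{99}\small

\bibitem{AI} Alsmeyer, G. and Iksanov, A. (2009). A log-type moment result for perpetuities and its application to martingales in supercritical branching random walks. \emph{Electron. J. Probab.} \textbf{14}, 289--313. Numbering as in arXiv:0804.0961.

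\bibitem{AIR} Alsmeyer, G., Iksanov, A. and R\"osler, U. (2009). On distributional properties of perpetuities. \emph{J. Theoret. Probab.} \textbf{22}, 666--682.

\bibitem{AK} Alsmeyer, G. and Kuhlbusch, D. (2010). Double martingale structure and existence of $\phi$-moments for weighted branching processes. \emph{M\"unster J. Math.} \textbf{3}, 163--212.

\bibitem{Bur} Burkholder, D.L. (1973). Distribution function inequalities for martingales. \emph{Ann. Probab.} \textbf{1}, 19--42.

\bibitem{DK} Damek, E. and Ko{\l}odziejek, B. (2020). Stochastic recursions: between Kesten's and Grincevi\v{c}ius--Grey's assumptions. \emph{Stochastic Process. Appl.} \textbf{130}, 1792--1819.

\bibitem{DFK} Denisov, D., Foss, S. and Korshunov, D. (2004). Tail asymptotics for the supremum of a random walk when the mean is not finite. \emph{Queueing Syst.} \textbf{46}, 15--33.

\bibitem{Dys} Dyszewski, P. (2016). Iterated random functions and slowly varying tails. \emph{Stochastic Process. Appl.} \textbf{126}, 392--413.

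\bibitem{Er} Erickson, K.B. (1973). The strong law of large numbers when the mean is undefined. \emph{Trans. Amer. Math. Soc.} \textbf{185}, 371--381.

\bibitem{Fel} Feller, W. (1971). \emph{An Introduction to Probability Theory and Its Applications}, Vol. II, 2nd ed. Wiley.

\bibitem{FKZ} Foss, S., Korshunov, D. and Zachary, S. (2013). \emph{An Introduction to Heavy-Tailed and Subexponential Distributions}, 2nd ed. Springer.

\bibitem{Gol} Goldie, C.M. (1991). Implicit renewal theory and tails of solutions of random equations. \emph{Ann. Appl. Probab.} \textbf{1}, 126--166.

\bibitem{GM} Goldie, C.M. and Maller, R.A. (2000). Stability of perpetuities. \emph{Ann. Probab.} \textbf{28}, 1195--1218.

\bibitem{Grey} Grey, D.R. (1994). Regular variation in the tail behaviour of solutions of random difference equations. \emph{Ann. Appl. Probab.} \textbf{4}, 169--183.

\bibitem{Iks} Iksanov, A. (2016). \emph{Renewal Theory for Perturbed Random Walks and Similar Processes}. Birkh\"auser.

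\bibitem{IR} Iksanov, A. and R\"osler, U. (2006). Some moment results about the limit of a martingale related to the supercritical branching random walk and perpetuities. \emph{Ukrainian Math. J.} \textbf{58}, 505--528.

\bibitem{Kes} Kesten, H. (1973). Random difference equations and renewal theory for products of random matrices. \emph{Acta Math.} \textbf{131}, 207--248.

\bibitem{Kor} Korshunov, D. (2016). A look at perpetuities via asymptotically homogeneous in space Markov chains. arXiv:1603.08410.

\bibitem{LL1} Liang, X. and Liu, Q. (2015). Weighted moments for Mandelbrot's martingales. \emph{Electron. Commun. Probab.} \textbf{20}, 1--12.

\bibitem{LL2} Liang, X. and Liu, Q. (2020). Regular variation of fixed points of the smoothing transform. \emph{Stochastic Process. Appl.} \textbf{130}, 4104--4140.

\bibitem{PZ} Palmowski, Z. and Zwart, B. (2007). Tail asymptotics of the supremum of a regenerative process. \emph{J. Appl. Probab.} \textbf{44}, 349--365.

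\bibitem{Sg} Sgibnev, M.S. (1997). Submultiplicative moments of the supremum of a random walk with negative drift. \emph{Statist. Probab. Lett.} \textbf{32}, 377--383.

\bibitem{Za} Zachary, S. (2004). A note on Veraverbeke's theorem. \emph{Queueing Syst.} \textbf{46}, 9--14.

\end{thebibliography}

\end{document}
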